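\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\R}{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Comparison for the spectral fractional Laplacian]{A short proof of the comparison result for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Blasio and Volzone which compares the concentration of the solution to a Dirichlet problem for the spectral fractional Laplacian with that of the solution to the symmetrized problem. The resolvent of the Laplacian is estimated with one truncation and the isoperimetric inequality, and the estimate is integrated in the spectral parameter. No regularity of the domain, of the solution or of its rearrangement is needed. The comparison of the $\alpha$-harmonic extensions follows from the same estimate.
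\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to prove by elementary means that Schwarz symmetrization increases the concentration of solutions to the fractional Poisson equation. Let $\Omega\subset\R^N$ be a bounded open set and let $0<\alpha<2$. Here $(-\Delta)^{\alpha/2}$ is the \emph{spectral} fractional Laplacian, that is, the power of order $\alpha/2$ of the Dirichlet Laplacian. We consider the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^{\alpha/2}u=f &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
together with its radial counterpart
\begin{equation}\label{Psym}
\begin{cases}
(-\Delta)^{\alpha/2}\phi=f^\# &\text{in }\Omega^\#,\\
\phi=0 &\text{on }\partial\Omega^\#,
\end{cases}
\end{equation}
where $\Omega^\#$ is the centered ball of measure $|\Omega|$ and $f^\#$ is the Schwarz rearrangement of $f$. For $\alpha=2$ the two solutions were compared by Talenti \cite{Tal}. The fractional case is the main result of Di Blasio and Volzone \cite[Theorem 1.1]{DV}.

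\begin{theorem}\label{main}
Let $0<\alpha<2$ and $f\in L^{\frac{2N}{N+\alpha}}(\Omega)$. If $u$ and $\phi$ are the weak solutions to \eqref{P} and \eqref{Psym}, then
\[
\int_0^s u^*(\sigma)\,d\sigma\le\int_0^s\phi^*(\sigma)\,d\sigma
\qquad\forall s\in[0,|\Omega|].
\]
\end{theorem}

The datum may change sign. When $N=1\le\alpha$ the exponent is at most $1$, and we read the assumption as $f\in L^1(\Omega)$. In fact the proof applies to integrable data for all $N$ and $\alpha$ (Remark \ref{L1}).

The proof in \cite{DV} realizes $u$ as the trace of a solution to a degenerate elliptic problem in the cylinder $\Omega\times(0,\infty)$, following \cite{CS,CT,BCPS}. It then uses Steiner symmetrization, first and second order derivation formulas for integrals over level sets, and Hopf's principle in a half-strip. This method was carried over to other operators and equations in \cite{VV,SVV,FSV}. Ferone and Volzone \cite{FV} found a proof without extension for a different operator, the restricted fractional Laplacian, by means of a Riesz-type rearrangement inequality. For the spectral operator one can also avoid the extension by writing $u$ as an integral of the heat semigroup. The work then passes to the parabolic comparison theorem \cite{Ban,ALT}, or to the Brascamp--Lieb--Luttinger inequality \cite{BLL} combined with a product formula.

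We use none of these results. By Balakrishnan's formula \cite{Bal}, the solution operator of \eqref{P} is a positive combination of the resolvents $(\lambda-\Delta)^{-1}$, so it is enough to compare resolvents (Lemma \ref{key}). This reduction is natural and may well be familiar to specialists. The resolvent comparison is classical too: see \cite{Chi,Lio,ALT,Vaz}, and \cite{MV} for a recent version. Its usual proofs differentiate integrals over level sets, apply the coarea formula or the P\'olya--Szeg\H{o} principle, and transform the result into a differential inequality valid almost everywhere. Another approach, by duality and the Riesz inequality, is developed for the Poisson equation in \cite{BCFM}.

Our contribution is a proof in which these steps disappear. A single test function bounds \emph{every} difference quotient of the rearranged solution, see \eqref{slope}, and this bound is used at a single point. We never differentiate a distribution function or a rearrangement, we do not need to know that the radial solution decreases, and we do not approximate the data or the domain. The only geometric input is the isoperimetric inequality.

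The ingredients have well-known origins. The test function is the truncation used by Talenti \cite{Tal}, and Lions \cite{Lio} applied an integral inequality directly to it. Cutting at two values of the rearrangement is the standard device for proving that the rearrangement of a Sobolev function is locally absolutely continuous. Arguing at a maximum of the difference of concentrations belongs to the methods of Bandle \cite{Ban} and Baernstein \cite{Bae}.

Section 2 fixes the notation and lists the standard facts we use. Section 3 contains the proof of Theorem \ref{main}, followed by the comparison of the extensions obtained in \cite[Theorem 3.1]{DV}.

\section{Preliminaries}

\subsection{Function spaces and definitions}

Put $\theta=\alpha/2$. Let $A$ be the Dirichlet Laplacian in $L^2(\Omega)$, with form domain $H^1_0(\Omega)$, eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ and orthonormal eigenfunctions $\varphi_k$. Writing $u_k=\int_\Omega u\varphi_k\,dx$, we set
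\[
H=\Big\{u\in L^2(\Omega):\sum_k\lambda_k^{\theta}u_k^2<\infty\Big\},
\qquad (u,\zeta)_H=\sum_k\lambda_k^\theta u_k\zeta_k .
\]
The corresponding operators on $\Omega^\#$ carry the symbol $\#$.

\begin{definition}\label{weak}
A function $u\in H$ is a weak solution to \eqref{P} if $(u,\zeta)_H=\int_\Omega f\zeta\,dx$ for all $\zeta\in H$.
\end{definition}

For $N>\alpha$ the embedding $H\subset L^{\frac{2N}{N-\alpha}}(\Omega)$ gives a unique weak solution for each $f\in L^{\frac{2N}{N+\alpha}}(\Omega)$. Choosing $\zeta=A^{-\theta}\eta$, we find
\begin{equation}\label{dual}
\int_\Omega u\,\eta\,dx=\int_\Omega f\,A^{-\theta}\eta\,dx
\qquad\forall\eta\in L^\infty(\Omega).
\end{equation}

In \cite{DV}, $u$ is defined as the trace on $\{y=0\}$ of the finite energy solution $w$ to
\begin{equation}\label{Ext}
\begin{cases}
-\operatorname{div}(y^{1-\alpha}\nabla w)=0&\text{in }\Omega\times(0,\infty),\\
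w=0&\text{on }\partial\Omega\times[0,\infty),\\
-\lim_{y\to0^+}y^{1-\alpha}\partial_yw=\kappa_\alpha f&\text{in }\Omega,
\end{cases}
\qquad \kappa_\alpha=\frac{2^{1-\alpha}\Gamma(1-\theta)}{\Gamma(\theta)} .
\end{equation}
The two definitions agree. Indeed, separation of variables (see \cite[Theorem 1.1]{ST} and \cite{CT,BCPS}) shows that the trace $u$ of $w$ satisfies Definition \ref{weak}, and that
\begin{equation}\label{ST}
w(\cdot,y)=\sum_k\lambda_k^\theta M_y(\lambda_k)\,u_k\varphi_k,
\qquad
M_y(\xi)=\frac1{\Gamma(\theta)}\int_0^\infty e^{-y^2/(4t)}e^{-t\xi}\,t^{\theta-1}\,dt .
\end{equation}
Formula \eqref{ST} is needed only for Theorem \ref{ext}.

\subsection{Basic facts about rearrangements}

Let $m=|\Omega|$ and let $\omega_N$ be the measure of the unit ball. We denote by $B_s$ the centered ball of \emph{measure} $s$, and by $P(s)=N\omega_N^{1/N}s^{1-1/N}$ its perimeter. For $f\in L^1(\Omega)$ we put
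\[
f^*(s)=\inf\{t\ge0:|\{|f|>t\}|\le s\},\qquad f^\#(x)=f^*(\omega_N|x|^N).
\]
Then $f^*$ is nonincreasing and right-continuous, $f^*(m)=0$, and
\[
|\{|f|>f^*(s)\}|\le s\le|\{|f|\ge f^*(s)\}|,\qquad 0<s\le m .
\]
The bathtub principle \cite[Theorem 1.14]{LL} states that
\begin{equation}\label{bath}
\int_0^sf^*\,d\sigma=\max\Big\{\int_\Omega|f|\,h\,dx:\ 0\le h\le1,\ \int_\Omega h\,dx\le s\Big\}.
\end{equation}
The maximum is attained at $h=\chi_D$, where $D$ is any set of measure $s$ lying between $\{|f|>f^*(s)\}$ and $\{|f|\ge f^*(s)\}$.

We use the isoperimetric inequality in its functional form \cite{FF}: for $h\in W^{1,1}(\R^N)$ one has $\|\nabla h\|_{L^1}\ge N\omega_N^{1/N}\|h\|_{L^{N/(N-1)}}$, where $N/(N-1)=\infty$ if $N=1$. In particular,
\begin{equation}\label{iso}
\int_\Omega|\nabla h|\,dx\ge P(s)
\quad\text{if $h\in H^1_0(\Omega)$ and $h=1$ on a set of measure $s>0$.}
\end{equation}

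\begin{definition}
For $f\in L^2(\Omega)$ and $g\in L^2(\Omega^\#)$ we write $f\preceq g$ if $g$ is radial and
\[
\int_D|f|\,dx\le\int_{B_{|D|}}g\,dx\qquad\text{for every measurable }D\subset\Omega .
\]
\end{definition}

By \eqref{bath}, this inequality means that $\int_0^sf^*\,d\sigma\le\int_{B_s}g\,dx$ for all $s\in[0,m]$. The function $g$ is not required to decrease. The pairs $(f,g)$ with $f\preceq g$ clearly form a closed convex cone. Hence the relation is preserved by $L^2$ limits and by integration against positive weights.

\subsection{Representation of the solution by resolvents}

For $\lambda>0$ let $R_\lambda=(\lambda+A)^{-1}$. This operator is symmetric, and the weak maximum principle says that it preserves positivity and that $\lambda R_\lambda1\le1$. Applying the identity $\xi^{-\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^{-\theta}(\lambda+\xi)^{-1}d\lambda$ to each eigenvalue, we get
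\begin{equation}\label{Bal}
A^{-\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^{-\theta}R_\lambda\,d\lambda .
\end{equation}
The integral converges in norm, because $\|R_\lambda\|=(\lambda+\lambda_1)^{-1}$.

\section{Comparison result}

We begin with the resolvent.

\begin{lemma}\label{key}
If $f\preceq g$ and $\lambda>0$, then $R_\lambda f\preceq R^\#_\lambda g$.
\end{lemma}

\begin{proof}
Since $|R_\lambda f|\le R_\lambda|f|$, we may assume $f\ge0$. Put $\zeta=R_\lambda f\ge0$, $\psi=R_\lambda^\#g$, and
\[
U(s)=\int_0^s\zeta^*\,d\sigma,\qquad V(s)=\int_{B_s}\psi\,dx,\qquad G(s)=\int_{B_s}g\,dx .
\]
We have to show that $U\le V$.

\smallskip
\emph{Step 1: the radial equation.} By uniqueness $\psi$ is radial, and we regard it as a function of $s=\omega_N|x|^N$. Testing $-\Delta\psi=g-\lambda\psi$ with radial functions $\eta\in C^1[0,m]$ such that $\eta(m)=0$ gives $\int_0^mP^2\psi'\eta'\,ds=-\int_0^m(G-\lambda V)\eta'\,ds$. Hence $\psi\in C^1(0,m]$ and
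\begin{equation}\label{rad}
-P(s)^2\,\psi'(s)=G(s)-\lambda V(s),\qquad\psi(m)=0 .
\end{equation}

\emph{Step 2: a bound on difference quotients.} We claim that
\begin{equation}\label{slope}
P(s)^2\,\frac{\zeta^*(s)-\zeta^*(\sigma)}{\sigma-s}\le G(\sigma)-\lambda U(s)
\qquad\text{whenever }0<s<\sigma\le m .
\end{equation}
Let $a=\zeta^*(\sigma)$ and $b=\zeta^*(s)$. Choose $D\subset\{\zeta\ge b\}$ with $|D|=s$ and $\int_D\zeta\,dx=U(s)$. By \eqref{bath} and the hypothesis,
\begin{equation}\label{hyp}
\int_\Omega fh\,dx\le G(\sigma)\qquad\text{if }0\le h\le1\text{ and }\int_\Omega h\,dx\le\sigma .
\end{equation}

If $a<b$, take $h=\min\{(\zeta-a)_+/(b-a),\,1\}\in H^1_0(\Omega)$. This function equals $1$ on $D$ and vanishes outside $\{\zeta>a\}$, a set of measure at most $\sigma$. Its gradient is $\nabla\zeta/(b-a)$ on $\{a<\zeta<b\}$, a set of measure at most $\sigma-s$, and is zero elsewhere. By \eqref{iso} and the Cauchy--Schwarz inequality, $P(s)^2\le(\sigma-s)\int_\Omega|\nabla h|^2dx$. The equation for $\zeta$ and \eqref{hyp} then give
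\[
P(s)^2\,\frac{b-a}{\sigma-s}\le\int_\Omega\nabla\zeta\cdot\nabla h\,dx
=\int_\Omega fh\,dx-\lambda\int_\Omega\zeta h\,dx\le G(\sigma)-\lambda U(s).
\]

If $a=b$, take $h=\lambda R_\lambda\chi_D$. Then $0\le h\le1$ and $\int_\Omega h\,dx=\int_D\lambda R_\lambda1\,dx\le s$. Thus $\lambda U(s)=\int_\Omega fh\,dx\le G(\sigma)$, which is \eqref{slope} in this case.

\smallskip
\emph{Step 3: conclusion.} Suppose that $U-V$ has a positive maximum, attained at $\sigma\in(0,m]$. Then $\zeta^*(\sigma)\le\psi(\sigma)$: if $\sigma<m$, the difference is the right derivative of $U-V$ at $\sigma$, and if $\sigma=m$, both terms vanish. Moreover \eqref{slope} and \eqref{rad} yield
\[
\limsup_{s\uparrow\sigma}\frac{\zeta^*(s)-\zeta^*(\sigma)}{\sigma-s}
\le\frac{G(\sigma)-\lambda U(\sigma)}{P(\sigma)^2}
<\frac{G(\sigma)-\lambda V(\sigma)}{P(\sigma)^2}
=\lim_{s\uparrow\sigma}\frac{\psi(s)-\psi(\sigma)}{\sigma-s}.
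\]
Therefore $\zeta^*<\psi$ on an interval $(\sigma-\varepsilon,\sigma)$. So $U-V$ is strictly decreasing there, which contradicts the maximality of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating Lemma \ref{key} in $\lambda$ as in \eqref{Bal}, we obtain
\begin{equation}\label{frac}
\eta\preceq g\quad\Longrightarrow\quad A^{-\theta}\eta\preceq A_\#^{-\theta}g .
\end{equation}
For $f\in L^2(\Omega)$ this is already the theorem, since $f\preceq f^\#$.

For general $f$ we move the operator onto the test function. Let $D\subset\Omega$ have measure $s$, and let $\eta=\chi_D\operatorname{sign}u$. Then $\eta\preceq\chi_{B_s}$, so $\zeta=A^{-\theta}\eta$ and $\psi=A_\#^{-\theta}\chi_{B_s}\ge0$ satisfy $\zeta\preceq\psi$. The set $\{f^\#>t\}$ is the centered ball of measure $|\{|f|>t\}|$. Using \eqref{dual} in $\Omega$ and in $\Omega^\#$, we conclude that
\begin{equation}\label{layer}
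\begin{aligned}
\int_D|u|\,dx=\int_\Omega f\zeta\,dx
&\le\int_0^\infty\!\!\int_{\{|f|>t\}}|\zeta|\,dx\,dt
\le\int_0^\infty\!\!\int_{\{f^\#>t\}}\psi\,dx\,dt\\
&=\int_{\Omega^\#}f^\#\psi\,dx=\int_{B_s}\phi\,dx\le\int_0^s\phi^*\,d\sigma .
\end{aligned}
\end{equation}
By \eqref{bath}, the maximum of the left-hand side over $D$ is $\int_0^su^*\,d\sigma$.
\end{proof}

The comparison in the cylinder, from which Theorem \ref{main} is deduced in \cite{DV}, follows from the same lemma. We pass from resolvents to the semigroup by implicit time discretization, as in \cite{Vaz}. Rearrangements below are taken in $x$, with $y$ fixed.

\begin{theorem}\label{ext}
Let $f$ be as in Theorem \ref{main}. Let $w$ be the weak solution to \eqref{Ext}, and let $v$ solve the same problem with $\Omega^\#,f^\#$ in place of $\Omega,f$. Then
\[
\int_0^sw^*(\sigma,y)\,d\sigma\le\int_0^sv^*(\sigma,y)\,d\sigma
\qquad\forall s\in[0,|\Omega|],\quad\forall y\ge0 .
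\]
\end{theorem}

\begin{proof}
For $t>0$ we have $e^{-tA}=\lim_{n\to\infty}(\frac ntR_{n/t})^n$ strongly in $L^2$, as one checks on eigenfunctions. Iterating Lemma \ref{key}, we see that $\eta\preceq g$ implies $e^{-tA}\eta\preceq e^{-tA_\#}g$. Integration in $t$ with the weight in \eqref{ST} shows that \eqref{frac} holds with $M_y(A)$ and $M_y(A_\#)$ in place of $A^{-\theta}$ and $A_\#^{-\theta}$.

Since $0\le M_y(\xi)\le\xi^{-\theta}$, we have $M_y(A)\eta\in H$ for bounded $\eta$. Hence \eqref{ST} and Definition \ref{weak} give
\begin{equation}\label{dualy}
\int_\Omega w(\cdot,y)\,\eta\,dx=(u,M_y(A)\eta)_H=\int_\Omega f\,M_y(A)\eta\,dx ,
\end{equation}
and likewise for $v$. Now repeat \eqref{layer} with $w(\cdot,y)$ and $v(\cdot,y)$ in place of $u$ and $\phi$.
\end{proof}

\begin{remark}\label{L1}
\rm The solutions enter these proofs only through \eqref{dual} and \eqref{dualy}, and both identities make sense for every $f\in L^1(\Omega)$. To see this, let $d=\operatorname{diam}\Omega$ and $x_0\in\Omega$. Comparison with $1/\lambda$ and with $(d^2-|x-x_0|^2)/(2N)$ gives $R_\lambda1\le\min\{1/\lambda,\,d^2/(2N)\}$. By \eqref{Bal}, $A^{-\theta}$ is bounded on $L^\infty(\Omega)$. So is $M_y(A)$, because $|M_y(A)\eta|\le A^{-\theta}|\eta|$. Being symmetric, both operators extend boundedly to $L^1(\Omega)$.

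Thus \eqref{dual} and \eqref{dualy} determine unique functions $u$ and $w(\cdot,y)$ in $L^1(\Omega)$, and these are the weak solutions whenever the latter exist. Theorems \ref{main} and \ref{ext} hold for them with the same proofs. In particular this covers the case $N=1\le\alpha$.
\end{remark}

\end{document}
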